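\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Nonlinear Stability for\\
First-Order Relativistic Viscous Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Freist\"uhler and Sroczinski that small
perturbations of a barotropic first-order relativistic viscous fluid at rest exist globally
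and decay like $t^{-3/4}$. The principal part of the equations is reduced to two copies of the
system of isotropic elastic waves, whose energy puts the models into Friedrichs symmetric
form. Integration by parts then replaces the paradifferential calculus on which the earlier
proof depends. The argument also yields decay of the highest derivatives.
\end{abstract}

\section{Introduction}

First-order theories of relativistic viscous fluids \cite{ft14,ft18,bdn18,bdn19,kov} add
gradients of temperature and velocity to the stress-energy tensor and thereby lead to
quasilinear hyperbolic systems of second order. Freist\"uhler and Sroczinski \cite{FS24} proved
nonlinear stability of the rest states for a seven-coefficient family of such theories. Their
proof verifies the hypotheses of a general theorem of Sroczinski \cite{sro23}, which in turn
rests on the linear theory of \cite{FS21}, on paradifferential symmetrizers, and on a modified
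strong G\aa rding inequality. Our aim is a direct proof that needs none of these.

The equations are
\begin{equation}\label{model}
\partial_\beta\big(T^{\alpha\beta}+\Delta T^{\alpha\beta}\big)=0,\qquad
T^{\alpha\beta}=\theta p'(\theta)u^\alpha u^\beta+p(\theta)g^{\alpha\beta},
\end{equation}
with $g=\diag(-1,1,1,1)$, temperature $\theta$, 4-velocity $u$, a smooth pressure law with
$p',p''>0$, and
\begin{align*}
\Delta T^{\alpha\beta}={}&u^\alpha u^\beta
 \big(\tilde\kappa\,u^\gamma\partial_\gamma\theta+\tilde\tau\,\partial_\gamma u^\gamma\big)
+\Pi^{\alpha\beta}
 \big(\tilde\omega\,u^\gamma\partial_\gamma\theta+\tilde\chi\,\partial_\gamma u^\gamma\big)\\
&+(\Pi^{\alpha\gamma}u^\beta+\Pi^{\beta\gamma}u^\alpha)
 \big(\tilde\nu\,\partial_\gamma\theta+\tilde\mu\,u^\delta\partial_\delta u_\gamma\big)
-\tilde\eta\,\Pi^{\alpha\gamma}\Pi^{\beta\delta}
 \big(\partial_\delta u_\gamma+\partial_\gamma u_\delta
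 -\tfrac23g_{\gamma\delta}\partial_\epsilon u^\epsilon\big).
\end{align*}
Here $\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, and the seven coefficients are smooth
functions of $\theta$. The unknown is the timelike vector $\psi^\alpha=u^\alpha/\theta$, a
function of $t=x^0\ge0$ and $x\in\R^3$, and we prescribe
\begin{equation}\label{data}
\psi(0,\cdot)={^0}\psi,\qquad \psi_t(0,\cdot)={^1}\psi .
\end{equation}
The hypotheses involve the normalized coefficients
\begin{equation}\label{norm}
(\kappa,\omega,\nu)=\theta^2(\tilde\kappa,\tilde\omega,\tilde\nu),\qquad
(\tau,\chi,\mu,\eta)=\theta(\tilde\tau,\tilde\chi,\tilde\mu,\tilde\eta),\qquad
\sigma=\chi-\tfrac43\eta,
\end{equation}
the sound speed $c_s=(p'/\theta p'')^{1/2}$, and the abbreviations
\[
r=c_s^{-2},\qquad
\mathfrak a=(\tau+\mu)(\omega+\nu)-\kappa\sigma-\nu\mu,\qquad
\mathfrak d=\tau+\omega+\mu-r\sigma .
\]

\begin{theo}\label{main}
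Let $s>5/2$, $\bar\theta>0$ and $\bar\psi=(\bar\theta^{-1},0,0,0)$. Suppose that
$\kappa,\mu,\eta,\nu\sigma>0$ in a neighbourhood of $\bar\theta$, and that one of the conditions
\begin{equation}\tag{C1}
\begin{gathered}
\mathfrak a>0,\qquad \mathfrak a^2>4\kappa\mu\nu\sigma,\qquad
r(\omega+\tau)-\kappa-r^2\sigma>0,\\
(\kappa+r\mu)\,\mathfrak d\,\mathfrak a-\kappa\mu\,\mathfrak d^2-(\kappa+r\mu)^2\nu\sigma>0,
\end{gathered}
\end{equation}
\begin{equation}\tag{C2}
\kappa\sigma=\nu\mu<0,\qquad \tau+\mu=\omega+\nu=0,\qquad \sigma+c_s^2\mu<0
\end{equation}
holds throughout that neighbourhood. Put
\[
I_m=\|{^0}\psi-\bar\psi\|_{H^{m+1}}+\|{^1}\psi\|_{H^m}
+\|{^0}\psi-\bar\psi\|_{L^1}+\|{^1}\psi\|_{L^1}.
\]
There are $\delta,C>0$ such that, whenever $I_s<\delta$, problem \eqref{model}, \eqref{data} has
exactly one solution with $\psi-\bar\psi\in C^0([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$,
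and
\begin{equation}\label{decay}
\|\psi(t)-\bar\psi\|_{H^{m+1}}+\|\psi_t(t)\|_{H^m}\le C(1+t)^{-3/4}I_m,
\qquad t\ge0,\quad m\in\{s-1,s\}.
\end{equation}
\end{theo}

With $m=s-1$ this is Theorem 1 of \cite{FS24}; the case $m=s$ comes at no extra cost. The
models of \cite{ft18} and \cite{bdn18} had been treated earlier, in \cite{sro19} and
\cite{sro23}.

The obstacle to a classical energy argument is that under (C1) the second-order operator in
\eqref{model} need not be symmetric hyperbolic in the sense of \cite{hkm}, so that
multiplication by $\psi_t$ need not give a positive energy. We use other multipliers.
Diagonalizing one $2\times2$ matrix, which does not depend on the frequency, turns the principal
part into two systems of elastic waves. Their energy is a quadratic form in the first derivatives
of $\psi$, and it leads to a symmetric hyperbolic system of first order (Sec.~2). Fourier
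analysis is then needed only with constant coefficients (Sec.~3), and one continuity argument
completes the proof (Sec.~4).

Several devices are borrowed. The link between conserved energies of second-order systems and
symmetric first-order reductions is due to Gundlach and Mart\'{\i}n-Garc\'{\i}a \cite{gm}. Other
first-order reductions of these fluid models have served to study strong hyperbolicity and local
well-posedness \cite{bdn22,pat,sor}. The correction in Lemma \ref{high} is a compensating
function in the spirit of Shizuta and Kawashima \cite{sk}, and the Routh--Hurwitz computation in
Lemma \ref{low} is that of \cite{bdn19,FS24}. Combining a damping estimate with Duhamel's formula
is a well-established strategy; see \cite{sz} for a paradifferential version for systems like
\eqref{model}. Without proof we use only textbook facts: local existence and the energy identity
for symmetric hyperbolic systems, product and composition estimates in $H^m$, and the
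Routh--Hurwitz criterion. Each is stated where it is needed.

\begin{rem}
In \cite{FS24} the powers of $\theta$ in \eqref{norm} are printed with negative exponents. We
regard this as a misprint, as the coefficient matrices displayed and used there are those of
\eqref{L} below, which come from \eqref{norm}. The difference is immaterial for (C2), and for
(C1) if $\bar\theta=1$. Taken literally, the printed version would admit $r=3$,
$\kappa=\mu=\nu=\sigma=\eta=1$, $\omega=0$, $\tau=9$, a fluid whose long sound waves grow at
$\bar\theta=5$, by \eqref{sound}.
\end{rem}

We write $\phi=\psi-\bar\psi$, denote the covariant components of $\phi$ by
$(\vartheta,v)\in\R\times\R^3$, and set
$\partial\phi=(\partial_0\phi,\dots,\partial_3\phi)\in(\R^4)^4$ and
\[
\cN_m(t)=\|\phi(t)\|_{H^{m+1}}+\|\phi_t(t)\|_{H^m}.
\]
A bar indicates evaluation at $\bar\psi$. The symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(\R^3)$. Multiplying $p$ and the seven coefficients by
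one positive constant affects neither the equations nor the hypotheses, so we assume
$\bar\theta^2p'(\bar\theta)=1$.

\section{Hyperbolicity}

Since $\Delta T^{\alpha\beta}=-B^{\alpha\beta\gamma\delta}(\psi)\partial_\delta\psi_\gamma$ with
a tensor $B$ built from $g$ and $\psi$, system \eqref{model} reads
\begin{equation}\label{second}
L_\psi\phi=F(\psi,\partial\phi),\qquad
(L_\psi\phi)^\alpha:=-B^{\alpha\beta\gamma\delta}(\psi)\partial_\beta\partial_\delta\phi_\gamma,
\end{equation}
where $F$ is smooth and $F(\psi,0)=0$. At a state with $u=(1,0,0,0)$ one has
$d\theta=\theta^2d\vartheta$, $du_0=0$, $du_j=\theta\,dv_j$, and hence
\begin{gather*}
\Delta T^{00}=\kappa\vartheta_t+\tau\dv v,\qquad
\Delta T^{0j}=\mu\partial_tv_j+\nu\partial_j\vartheta,\\
\Delta T^{ij}=\big(\omega\vartheta_t+(\chi+\tfrac23\eta)\dv v\big)\delta_{ij}
-\eta(\partial_iv_j+\partial_jv_i).
\end{gather*}
Thus, in the rest frame of a constant state $\psi$, we have $L_\psi\phi=(L^0,L')$ with
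\begin{equation}\label{L}
\begin{aligned}
L^0&=\kappa\vartheta_{tt}+(\tau+\mu)\dv v_t+\nu\Delta\vartheta,\\
L'&=\mu v_{tt}+(\omega+\nu)\nabla\vartheta_t+\sigma\nabla\dv v+\eta\curl\curl v .
\end{aligned}
\end{equation}
For an arbitrary function $\phi=(\vartheta,v)$, these formulas can be rewritten as
\begin{equation}\label{MN}
\begin{aligned}
\partial_t\binom{\vartheta_t}{\dv v}&=M\dv\binom{v_t}{\nabla\vartheta}
+\frac1\kappa\binom{L^0}{0},\\
\partial_t\binom{v_t}{\nabla\vartheta}&=N\,\nabla\binom{\vartheta_t}{\dv v}
+\frac1\mu\binom{L'-\eta\curl\curl v}{0},
\end{aligned}
\end{equation}
where $\dv$ and $\nabla$ act entry by entry and
\[
M=\begin{pmatrix}-(\tau+\mu)/\kappa&-\nu/\kappa\\1&0\end{pmatrix},\qquad
N=\begin{pmatrix}-(\omega+\nu)/\mu&-\sigma/\mu\\1&0\end{pmatrix}
\]
are invertible. At $\bar\psi$ we also have $dT^{00}=r\,d\vartheta$, $dT^{0j}=dv_j$,
$dT^{ij}=\delta_{ij}d\vartheta$. The linearization of \eqref{model} at $\bar\psi$ is therefore
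\begin{equation}\label{lin}
L^0=-(r\vartheta_t+\dv v),\qquad L'=-(v_t+\nabla\vartheta),
\end{equation}
and it supplies the two lines of \eqref{MN} with the damping matrices
\[
P_0=\frac1\kappa\begin{pmatrix}r&1\\0&0\end{pmatrix},\qquad
Q_0=\frac1\mu\begin{pmatrix}1&1\\0&0\end{pmatrix}.
\]

The matrix $MN$ has trace $\mathfrak a/\kappa\mu$ and determinant $\nu\sigma/\kappa\mu$, so its
eigenvalues $b_1,b_2$ are the roots of $\mathfrak p(b)=\kappa\mu b^2-\mathfrak ab+\nu\sigma$. Put
$b_0=\eta/\mu$ and $b_*=\mathfrak d/(\kappa+r\mu)$. The last two inequalities in (C1) say that
$rb_*>1$ and $\mathfrak p(b_*)<0$. Under (C2), $MN=b_*I$ with $b_*=-\nu/\kappa=-\sigma/\mu$.
Hence
\begin{equation}\label{order}
b_*>c_s^2\qquad\text{and}\qquad
\begin{cases}0<b_1<b_*<b_2&\text{under (C1)},\\ b_1=b_*=b_2&\text{under (C2)}.\end{cases}
\end{equation}
The next lemma is the last place at which the two cases need separate arguments.

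\begin{lemma}\label{matrix}
There is a real invertible matrix $S$, smooth in $\theta$ near $\bar\theta$, such that
$SMNS^{-1}=\Sigma:=\diag(b_1,b_2)$ and such that, at $\bar\theta$, the matrix
\[
D=S(P_0+MQ_0M^{-1})S^{-1}
\]
has positive diagonal entries and is diagonal if $b_1=b_2$.
\end{lemma}

\begin{proof}
Under (C1) the eigenvalues of $MN$ are real and simple, so a smooth diagonalizing $S$ exists. We
have $D_{11}+D_{22}=\tr P_0+\tr Q_0=(\kappa+r\mu)/\kappa\mu>0$. The first columns of the adjugate
matrices $\adj(MN)$ and $\adj(NM)$ are $\mu^{-1}(-\sigma,\omega+\nu)^\top$ and
$\kappa^{-1}(-\nu,\tau+\mu)^\top$. Therefore
\begin{align*}
b_2D_{11}+b_1D_{22}=\tr(D\adj\Sigma)&=\tr\big(P_0\adj(MN)\big)+\tr\big(Q_0\adj(NM)\big)\\
&=\mathfrak d/\kappa\mu=b_*(D_{11}+D_{22}).
\end{align*}
So $(b_2-b_*)D_{11}=(b_*-b_1)D_{22}$, and both entries are positive by \eqref{order}.

Under (C2) every invertible $S$ diagonalizes $MN$. At $\bar\theta$,
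\[
P_0+MQ_0M^{-1}=\begin{pmatrix}r/\kappa&1/\kappa\\1/(b_*\mu)&1/\mu\end{pmatrix}
\]
has positive entries and, as $rb_*>1$, positive determinant. It thus has two distinct positive
eigenvalues, and we take a constant $S$ that diagonalizes it.
\end{proof}

Let $q=(q_1,q_2)^\top\ne0$ be the first column of $SM$. Define scalars $X_1,X_2$ and vectors
$Y_1,Y_2,Z_1,Z_2$ by
\[
X=S\binom{\vartheta_t}{\dv v},\qquad Y=SM\binom{v_t}{\nabla\vartheta},\qquad Z_i=q_i\curl v .
\]
Multiply the two lines of \eqref{MN} by $S$ and $SM$, and use $\curl\nabla\vartheta=0$. Up to
constant multiples of $L^0$ and $L'$, this gives
\begin{equation}\label{elastic}
\partial_tX_i=\dv Y_i,\qquad
\partial_tY_i=b_i\nabla X_i-b_0\curl Z_i,\qquad
\partial_tZ_i=\curl Y_i\qquad(i=1,2).
\end{equation}
For each $i$ these are the equations for dilatation, velocity and rotation in an isotropic elastic
medium. We will use their energy density $e$ and the null form $n$,
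\[
e=\sum_{i=1,2}\big(b_iX_i^2+|Y_i|^2+b_0|Z_i|^2\big),\qquad
n=|\nabla v|^2-|\curl v|^2-(\dv v)^2,
\]
both of which are quadratic forms in $\partial\phi$.

\begin{lemma}\label{symm}
On a ball $\mathcal V$ around $\bar\psi$ there are smooth real matrix functions $H^0,\dots,H^3$
and $K$, the $H^\alpha$ symmetric and $H^0$ positive definite, such that
\begin{equation}\label{HK}
H^\alpha(\psi)\,\partial_\alpha W=K(\psi)L_\psi\phi\qquad
\text{for all }\phi\in C^2,\ W=\partial\phi .
\end{equation}
The quadratic form of $\bar H^0$ is $e+\varepsilon_0n$ with a constant $\varepsilon_0>0$.
\end{lemma}

\begin{proof}
As \eqref{HK} is a pointwise identity between second derivatives of $\phi$, we may take $\psi$
constant. In its rest frame, \eqref{elastic} gives
\[
\partial_te=2\dv\sum_{i=1,2}\big(b_iX_iY_i+b_0\,Y_i\times Z_i\big)
\]
up to a bilinear form in $W$ and $L_\psi\phi$. Moreover
$n=\partial_iv_j\,\partial_jv_i-(\dv v)^2$ satisfies
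\[
\partial_tn=2\dv\big((v_t\cdot\nabla)v-v_t\dv v\big)
\]
identically. The form $e$ controls $\vartheta_t,\nabla\vartheta,v_t,\dv v$ and $\curl v$, so we
can fix $\varepsilon_0>0$ such that $e+\varepsilon_0n$ is positive definite at $\bar\theta$. The
balance law for $e+\varepsilon_0n$ is an identity
\begin{equation}\label{current}
\partial_\alpha(W\cdot H^\alpha W)=2\,W\cdot KL_\psi\phi
\end{equation}
with symmetric matrices $H^\alpha$.

Now return to the original frame by the pure Lorentz boost associated with $\psi$. This is a
constant linear change of coordinates, of $W$ and of $L_\psi\phi$, and it takes divergences to
divergences. So we again have an identity of the form \eqref{current}. The boost depends smoothly
on $\psi$ and is the identity at $\bar\psi$. Hence the new matrices are smooth, $\bar H^0$ is
unchanged, and $H^0>0$ near $\bar\psi$.

Finally, \eqref{current} says that $W\cdot(H^\alpha\partial_\alpha W-KL_\psi\phi)=0$. Adding a
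linear function to $\phi$ shifts $W$ by an arbitrary constant and leaves the bracket unchanged.
So the bracket vanishes.
\end{proof}

Shrink $\mathcal V$ so that $B^{00}=(B^{\alpha0\gamma0})$, which equals
$-\diag(\kappa,\mu,\mu,\mu)$ at $\bar\psi$, is invertible on it, and put $\cA^j=(H^0)^{-1}H^j$.
Testing \eqref{HK} with $\phi=\frac12t^2y$, $y\in\R^4$, gives $H^0(y,0,0,0)=-KB^{00}y$. Thus
\eqref{HK} is the same as
\begin{equation}\label{ident}
W_t+\cA^j(\psi)\partial_jW=\big(-(B^{00})^{-1}L_\psi\phi,0,0,0\big)
\qquad\text{for }W=\partial\phi .
\end{equation}
Every solution of \eqref{second} with values in $\mathcal V$ therefore gives a solution of
\begin{equation}\label{first}
\phi_t=W_0,\qquad
W_t+\cA^j(\psi)\partial_jW=f(\psi,W):=\big(-(B^{00})^{-1}F(\psi,W),0,0,0\big),
\end{equation}
a first-order system with the Friedrichs symmetrizer $\diag(I_4,H^0)$.

We recall the classical local theory (\cite{kato}; see also \cite[Ch.~5]{tay},
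\cite[Ch.~10]{bs}). Consider $V_t+A^j(V)\partial_jV=h(V)$ on $\R^3$, with coefficients that are
smooth near $V=0$, with $h(0)=0$, and with a smooth symmetric positive definite $H(V)$ that makes
all $HA^j$ symmetric. For $s>5/2$, all sufficiently small data in $H^s$ have solutions in
$C^0([0,T_0],H^s)\cap C^1([0,T_0],H^{s-1})$ with a common $T_0>0$, and solutions of this
regularity are determined by their data.

\begin{lemma}\label{local}
There are $\delta_0,T_0>0$ such that for $\cN_s(0)\le\delta_0$ problem \eqref{model},
\eqref{data} has a solution with values in $\mathcal V$ and
$\phi\in C^0([0,T_0],H^{s+1})\cap C^1([0,T_0],H^s)$. On any time interval, solutions of this
regularity with values in $\mathcal V$ are determined by their data.
\end{lemma}

\begin{proof}
For such solutions \eqref{second} gives $\phi_{tt}\in C^0H^{s-1}$, so uniqueness is inherited
from \eqref{first}. For existence, let $(\phi,W)$ solve \eqref{first} with
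$\phi(0)={^0}\psi-\bar\psi$ and $W(0)=({^1}\psi,\nabla\,{^0}\psi)$. By \eqref{ident} it suffices
to show that $W=\partial\phi$.

Let $\mathcal G\subset L^2$ be the closed subspace of those $V=(V_0,\dots,V_3)$ with
$\partial_iV_j=\partial_jV_i$ for $i,j=1,2,3$. The last three components of the pointwise
identity \eqref{ident} say that
\begin{equation}\label{grad}
(\cA^j\partial_jV)_i=-\partial_iV_0\qquad\text{for }V\in\mathcal G\cap H^1,\quad i=1,2,3.
\end{equation}
Let $J_\epsilon$ be convolution with an even mollifier $\rho_\epsilon$. By \eqref{grad} the
bounded operators $\cA^j(\psi)\partial_jJ_\epsilon$ map $\mathcal G$ into itself, and clearly
$f(\psi,W)\in\mathcal G$. Hence the solution of the linear ordinary differential equation
\[
W^\epsilon_t+\cA^j(\psi)\partial_jJ_\epsilon W^\epsilon=f(\psi,W),\qquad W^\epsilon(0)=W(0),
\]
stays in $\mathcal G$. Since $\partial_jJ_\epsilon$ is skew-adjoint, $V=W^\epsilon-W$ satisfies
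\[
\frac d{dt}\langle H^0V,V\rangle
=\big\langle(\partial_tH^0-[H^j,\partial_jJ_\epsilon])V,V\big\rangle
+2\big\langle H^j\partial_j(1-J_\epsilon)W,V\big\rangle .
\]
The kernel of the commutator is at most $C|x-y||\nabla\rho_\epsilon(x-y)|$, so its norm on $L^2$
is bounded uniformly in $\epsilon$. Also $\partial_j(1-J_\epsilon)W\to0$ in $C^0([0,T_0],L^2)$.
Gronwall's inequality gives $W^\epsilon(t)\to W(t)$, and so $W(t)\in\mathcal G$. Now
\eqref{first} and \eqref{grad} yield $\partial_tW_i=\partial_iW_0=\partial_t\partial_i\phi$, and
thus $W_i=\partial_i\phi$.
\end{proof}

\section{Dissipativity}

In this section all coefficients are evaluated at $\bar\theta$. After a Fourier transformation in
$x$, the linearized system \eqref{lin} becomes
\begin{equation}\label{ode}
U_t=G(\xi)U,\qquad U=(\hat\phi,\hat\phi_t)\in\C^8 .
\end{equation}
Let $k=|\xi|>0$, $w=i\xi\cdot\hat v/k$, and let $v_\perp$ be the part of $\hat v$ orthogonal to
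$\xi$. Then \eqref{ode} reads
\begin{equation}\label{modes}
\begin{aligned}
\kappa\hat\vartheta_{tt}+r\hat\vartheta_t-\nu k^2\hat\vartheta+k\big((\tau+\mu)w_t+w\big)&=0,\\
\mu w_{tt}+w_t-\sigma k^2w-k\big((\omega+\nu)\hat\vartheta_t+\hat\vartheta\big)&=0,\\
\mu\,\partial_t^2v_\perp+\partial_tv_\perp+\eta k^2v_\perp&=0 .
\end{aligned}
\end{equation}
We first show that at high frequencies the energy of Sec.~2 decreases, once a correction of lower
order is added to it.

\begin{lemma}\label{high}
There are $c,R>0$ and Hermitian matrices $\cC(\xi)$, continuous and homogeneous of degree $-1$ in
$\xi\neq0$, such that for every solution of \eqref{ode} the vector
$\hat W=(\hat\phi_t,i\xi_1\hat\phi,i\xi_2\hat\phi,i\xi_3\hat\phi)$ satisfies
\[
\frac d{dt}\,\hat W^*\big(\bar H^0+\cC(\xi)\big)\hat W\le-c|\hat W|^2\qquad\text{if }k\ge R .
\]
\end{lemma}

\begin{proof}
The form $n$ contributes $k^2|\hat v|^2-|\xi\times\hat v|^2-|\xi\cdot\hat v|^2=0$. With
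$z=\hat X$ and $y=ik^{-1}(\xi\cdot\hat Y_1,\xi\cdot\hat Y_2)^\top$ we therefore have
\begin{equation}\label{split}
\hat W^*\bar H^0\hat W=\big(z^*\Sigma z+|y|^2\big)
+|q|^2\big(b_0|kv_\perp|^2+|\partial_tv_\perp|^2\big).
\end{equation}
By \eqref{MN} and \eqref{lin},
\begin{equation}\label{zy}
z_t=ky-Pz,\qquad y_t=-k\Sigma z-Qy,
\end{equation}
where $P=SP_0S^{-1}$ and $Q=SMQ_0(SM)^{-1}$, so that $P+Q=D$. For any real $2\times2$ matrix
$\Gamma$ it follows that
\begin{multline*}
\frac12\frac d{dt}\Big(z^*\Sigma z+|y|^2+\frac2k\re y^*(Q-\Gamma)z\Big)\\
=-\re z^*\Sigma(D-\Gamma)z-\re y^*\Gamma y+O(k^{-1})\big(|z|^2+|y|^2\big).
\end{multline*}
We choose
\[
\Gamma=\begin{pmatrix}D_{11}/2&\gamma\\-\gamma&D_{22}/2\end{pmatrix}
\qquad\text{with}\qquad(b_1-b_2)\gamma=b_1D_{12}+b_2D_{21};
\]
if $b_1=b_2$, then $D$ is diagonal and $\gamma=0$ will do. The off-diagonal parts of $\Gamma$ and
$\Sigma(D-\Gamma)$ are then skew-symmetric, and the first two terms on the right add up to
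\[
-\tfrac12\sum_{i=1,2}D_{ii}\big(b_i|z_i|^2+|y_i|^2\big).
\]
By Lemma \ref{matrix} this is negative definite, and it absorbs the error for large $k$.

The pair $(kv_\perp,\partial_tv_\perp)$ also solves a system \eqref{zy}, with $\Sigma=b_0I$, $P=0$
and $Q=D=\mu^{-1}I$. So the same computation applies to the second bracket in \eqref{split}. In
both cases $z$ and $y$ are linear functions of $\hat W$ whose coefficients depend continuously on
$\xi/k$. The two corrections, weighted as in \eqref{split}, define $\cC(\xi)$.
\end{proof}

At bounded frequencies we use the dispersion relation.

\begin{lemma}\label{low}
For every $R>0$ there are $c,C>0$ such that, for $0<k\le R$ and $t\ge0$,
\[
|e^{tG(\xi)}|\le Ce^{-ck^2t},\qquad
|G(\xi)e^{tG(\xi)}|\le C\big(ke^{-ck^2t}+e^{-ct}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{modes}, $G(\xi)$ is unitarily similar to the direct sum of a $4\times4$ matrix
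$G_\parallel(k)$ and two copies of a $2\times2$ matrix $G_\perp(k)$, both polynomial in $k$. Their
characteristic polynomials, multiplied by $\kappa\mu$ and $\mu$, are
\begin{align*}
\pi_\parallel&=\kappa\mu\lambda^4+(\kappa+r\mu)(\lambda^3+b_*k^2\lambda)
+(r+\mathfrak ak^2)\lambda^2+k^2+\nu\sigma k^4,\\
\pi_\perp&=\mu\lambda^2+\lambda+\eta k^2 .
\end{align*}
All coefficients are positive for $k>0$. By the Routh--Hurwitz criterion, a quartic
$\sum a_j\lambda^j$ with positive coefficients has all its roots in $\re\lambda<0$ if
$a_1a_2a_3-a_1^2a_4-a_0a_3^2>0$. For $\pi_\parallel$ this quantity is
\[
(\kappa+r\mu)^2\big((rb_*-1)k^2-\mathfrak p(b_*)k^4\big),
\]
which is positive by \eqref{order}. So all eigenvalues of $G(\xi)$ have negative real part. By
compactness, $|e^{tG}|\le Ce^{-ct}$ on every range $0<k_0\le k\le R$, and it remains to consider
small $k$.

The matrix $G_\parallel(0)$ has the eigenvalues $-r/\kappa$, $-1/\mu$ and a two-dimensional
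kernel. Since
\[
k^{-2}\pi_\parallel(k\zeta,k)=r\zeta^2+1+k(\kappa+r\mu)\zeta(\zeta^2+b_*)+O(k^2),
\]
the implicit function theorem shows that the two small eigenvalues of $G_\parallel(k)$ are
\begin{equation}\label{sound}
\lambda_\pm=\pm ic_sk-\frac{\kappa+r\mu}{2r}\,(b_*-c_s^2)\,k^2+O(k^3).
\end{equation}
Their spectral projections are
$\kappa\mu\adj(\lambda_\pm-G_\parallel(k))/\partial_\lambda\pi_\parallel(\lambda_\pm,k)$. The
denominator is $\pm2irc_sk+O(k^2)$. The numerator is $O(k)$, because $G_\parallel(0)$ has rank two
and hence zero adjugate. So these projections are bounded. The matrix $G_\perp(0)$ has the simple
eigenvalues $-1/\mu$ and $0$, and the latter continues as $-\eta k^2+O(k^4)$, with bounded
projection.

As $b_*>c_s^2$, the small eigenvalues thus contribute $O(e^{-ck^2t})$ to $e^{tG}$ and
$O(ke^{-ck^2t})$ to $Ge^{tG}$. The other eigenvalues stay inside a fixed contour in
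$\re\lambda<0$ on which the resolvent is uniformly bounded. They contribute $O(e^{-ct})$ to both.
\end{proof}

\section{Stability}

Let $m\in\{s-1,s\}$, so that $m>3/2$. Then $\|\hat V\|_{L^1}\le C\|V\|_{H^m}$, the space $H^m$ is
an algebra, and $\|h(V)\|_{H^m}\le C\|V\|_{H^m}$ for small $V\in H^m$ if $h$ is smooth with
$h(0)=0$ \cite[App.~C]{bs}. Let $\Lambda$ be the Fourier multiplier
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The mean value theorem gives
\[
\big|\langle\xi+\zeta\rangle^m-\langle\xi\rangle^m\big|\,|\xi|
\le C|\zeta|\big(\langle\xi\rangle^m+\langle\zeta\rangle^m\big),
\]
and Young's convolution inequality turns this into
\begin{equation}\label{comm}
\|[\Lambda^m,a]\partial_jV\|\le C\|a\|_{H^{m+1}}\|V\|_{H^m}.
\end{equation}

Fix $R$ as in Lemma \ref{high}, and so large that $\cC(\xi)\ge-\frac12\bar H^0$ for $k\ge R$.
Redefine $\cC(\xi)=0$ for $k<R$. The associated Fourier multiplier $\cC$ is self-adjoint and maps
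$L^2$ boundedly into $H^1$. For a solution of the nonlinear problem we again write
$U=(\hat\phi,\hat\phi_t)$, and we measure its low frequencies by
\[
\ell(t)=\|U(t)\|_{L^2(|\xi|\le R)} .
\]

\begin{lemma}\label{apriori}
There are $\delta_1,c,C>0$, independent of $T$, such that every solution of \eqref{model} with
$\phi\in C^0([0,T],H^{s+1})\cap C^1([0,T],H^s)$ and $\cN_s\le\delta_1$ on $[0,T]$ satisfies there
\begin{align}
\cN_m(t)^2&\le Ce^{-ct}\cN_m(0)^2+C\ell(t)^2+C\int_0^te^{-c(t-t')}\ell(t')^2\,dt',\label{damp}\\
\ell(t)&\le C(1+t)^{-3/4}I_m+C\cN_m(t)^2+C\int_0^t(1+t-t')^{-5/4}\cN_m(t')^2\,dt'.\label{duh}
\end{align}
\end{lemma}

\begin{proof}
Take $\delta_1\le1$ so small that $\psi$ stays in a fixed compact subset of $\mathcal V$. Put
$W=\partial\phi$, $V=\Lambda^mW$ and
\[
E=\langle H^0(\psi)V,V\rangle+\langle\cC V,V\rangle .
\]
For small $\delta_1$, $E$ is equivalent to $\|V\|^2$. Since $f(\psi,0)=0$, we can write
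$f(\psi,W)=\bar fW+f_1(\phi,W)W$ with a constant matrix $\bar f$ and a smooth $f_1$ that vanishes
at the origin. Applying $\Lambda^m$ to \eqref{first} and using \eqref{comm} with
$a=\cA^j(\psi)-\bar\cA^j$, we get
\[
V_t+\cA^j(\psi)\partial_jV=\bar fV+\mathcal R,\qquad\|\mathcal R\|\le C\cN_m\|V\| .
\]
The energy identity for this symmetrizable system is obtained by integration by parts. As the
coefficients are Lipschitz, it holds for $V\in C^0([0,T],L^2)$ by Friedrichs' mollifier lemma
\cite[Ch.~2]{bs}. It reads
\begin{align*}
\frac d{dt}\langle H^0V,V\rangle
&=\langle(\partial_\alpha H^\alpha)V,V\rangle+2\langle H^0(\bar fV+\mathcal R),V\rangle\\
&=2\langle\bar H^0\bar fV,V\rangle+O(\cN_m\|V\|^2).
\end{align*}
Next, $\|(\cA^j(\psi)-\bar\cA^j)\partial_jV\|_{H^{-1}}\le C\|\phi\|_{W^{1,\infty}}\|V\|$ and
$\|\cC V\|_{H^1}\le C\|V\|$. Thus, in the duality of $H^{-1}$ and $H^1$,
\[
\frac d{dt}\langle\cC V,V\rangle=2\re\langle V_t,\cC V\rangle
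=2\re\langle(\bar f-\bar\cA^j\partial_j)V,\cC V\rangle+O(\cN_m\|V\|^2).
\]
As $\bar H^0\bar\cA^j$ is symmetric, Plancherel's theorem combines the two formulas into
\[
E'=\int2\re\hat V^*\big(\bar H^0+\cC(\xi)\big)\big(\bar f-i\xi_j\bar\cA^j\big)\hat V\,d\xi
+O(\cN_m\|V\|^2).
\]
By \eqref{ident}, solutions of \eqref{ode} obey $\hat W_t=(\bar f-i\xi_j\bar\cA^j)\hat W$. The
integrand is therefore the derivative estimated in Lemma \ref{high}, for the solution of
\eqref{ode} that starts from $\langle\xi\rangle^mU(t,\xi)$. So it is at most $-c|\hat V|^2$ for
$k\ge R$. For $k<R$, both the integrand and $|\hat V|^2$ are at most $C|U|^2$. For small
$\delta_1$ we conclude that
\[
E'+cE\le C\ell^2 .
\]
Since $\|\phi\|^2\le\ell^2+R^{-2}\|\nabla\phi\|^2$, we also have $\cN_m^2\le C(E+\ell^2)$, and
\eqref{damp} follows.

For \eqref{duh} we use the divergence form of \eqref{model}. The tensor $T+\Delta T$ differs from
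its first-order Taylor polynomial at $(\phi,W)=0$ by $O(|\phi|^2+|W|^2)$, and the $L^1$ norm of
this remainder is at most $C\cN_m^2$. Hence
\[
U_t=GU+\partial_th^0+i\xi_jh^j\qquad\text{with}\qquad|h^\alpha(t,\xi)|\le C\cN_m(t)^2 .
\]
Duhamel's formula for $U-h^0$ gives
\[
U(t)=e^{tG}(U-h^0)(0)+h^0(t)+\int_0^te^{(t-t')G}\big(Gh^0+i\xi_jh^j\big)(t')\,dt' ,
\]
where $|(U-h^0)(0,\xi)|\le CI_m$. Now take the norm in $L^2(|\xi|\le R)$, and use Lemma \ref{low}
together with
\[
\big\|k^je^{-ck^2t}\big\|_{L^2(|\xi|\le R)}\le C(1+t)^{-3/4-j/2},\qquad j=0,1 .
\]
This yields \eqref{duh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a solution as in Lemma \ref{apriori}, let
$\mathcal M_m=\sup_{0\le t\le T}(1+t)^{3/4}\cN_m(t)$. Insert $\cN_m^2\le\delta_1\cN_m$ into
\eqref{duh}. Splitting the integral at $t/2$ shows that
\[
\int_0^t(1+t-t')^{-5/4}(1+t')^{-3/4}\,dt'\le C(1+t)^{-3/4},
\]
so $\ell(t)\le C(1+t)^{-3/4}(I_m+\delta_1\mathcal M_m)$. Then \eqref{damp} gives
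$\mathcal M_m\le C(I_m+\delta_1\mathcal M_m)$. Decreasing $\delta_1$ does not change $C$, so we
may assume $\delta_1\le\delta_0$ and $C\delta_1\le\frac12$. We obtain
\begin{equation}\label{final}
\mathcal M_m\le C_*I_m,\qquad m\in\{s-1,s\},
\end{equation}
with $C_*\ge1$ independent of $T$.

Let $I_s<\delta:=\delta_1/(2C_*)$. As long as the solution provided by Lemma \ref{local}
satisfies $\cN_s\le\delta_1$, it satisfies $\cN_s\le\delta_1/2$ by \eqref{final}. Since $\cN_s$ is
continuous, it never reaches $\delta_1$, and Lemma \ref{local} continues the solution to all
$t\ge0$ in steps of length $T_0$. Now \eqref{final} is \eqref{decay}. Finally, a second solution
in the same class that agrees with this one up to some time remains in $\mathcal V$ a little
longer, and so agrees with it a little longer by Lemma \ref{local}. By continuity the two
coincide for all $t\ge0$.
\end{proof}

\end{document}
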